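\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topic}[1]{\par\bigskip\noindent{\bf #1}\nopagebreak\smallskip\par}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ff}[1]{^{\underline{#1}}}
\parskip \medskipamount

\begin{document}

\title{\Large\textbf{Sampling Binary Contingency Tables with Arbitrary Margins in Cubic Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of drawing a uniformly random $m\times n$ matrix of zeros and ones with prescribed row and column sums. Let $N$ be the number of ones and let $m\le n$. For all feasible margins, we give an algorithm whose output is within total variation distance $\epsilon$ of uniform and whose running time is $(m^3+N^{3/2})\log^{O(1)}(N/\epsilon)$. In particular, a bipartite graph on $n$ vertices with any degree sequence can be sampled in time $\Ot(n^3)$. The best previous bound, which follows from the recent proof of the Kannan--Tetali--Vempala conjecture, is $\Ot(n^5)$. The main ingredient is a Poincar\'e inequality valid for all margins. It shows that a switch chain favoring pairs of rows with nearby sums has relaxation time $O((N+m^2)\log m)$, which for dense tables is optimal up to the logarithm.
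\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\rr=(r_1,\dots,r_m)$ and $\cc=(c_1,\dots,c_n)$ be non-increasing vectors of positive integers with the same sum $N$. A \emph{binary contingency table} with margins $\rr$ and $\cc$ is an $m\times n$ matrix of zeros and ones with row sums $\rr$ and column sums $\cc$, or equivalently a simple bipartite graph with these degrees. We write $\Omega_{\rr,\cc}$ for the set of such tables, and assume that it is nonempty and that $m\ge2$.

Blanchet and Stauffer~\cite{BS} determined exactly which margins allow the configuration model to sample from $\Omega_{\rr,\cc}$ in linear time. Their conditions include $\sum_{i,j}r_i(r_i-1)c_j(c_j-1)=O(N^2)$, which fails even for regular square tables once the degree is unbounded. They asked whether an algorithm of low polynomial complexity, perhaps based on importance sampling, exists when their conditions fail. We give such an algorithm, based on Markov chains, with no condition on the margins.

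Running times count arithmetic operations on real numbers, including exponentials, square roots and uniform random draws. The notation $\Ot$ hides a fixed power of $\log(N/\epsilon)$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $\rr$, $\cc$ and $\epsilon\in(0,1/2)$, runs in time
\[
\Ot\big(\min\{m,n\}^3+N^{3/2}\big)
\]
and returns a table in $\Omega_{\rr,\cc}$ whose law is within total variation distance $\epsilon$ of the uniform distribution.
\end{theorem}

\begin{remark}
The running time is always $\Ot((mn)^{3/2})$. For $m\le n$, the best earlier bound that we know for arbitrary margins is $\Ot(mN^2)$; see Section~\ref{sec:related}. For dense $n\times n$ tables the exponent of $n$ thus drops from $5$ to $3$, while writing down the table already takes time $n^2$. The gain is polynomial unless $N=m^{1+o(1)}$.
\end{remark}

The algorithm rests on an inequality for the uniform distribution. We identify row $i$ of a table $X$ with the set $X_i$ of columns in which it has a one. For $i<l$ let
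\[
a_{il}=|X_i\setminus X_l|,\qquad b_{il}=|X_l\setminus X_i|,
\]
so that $a_{il}-b_{il}=r_i-r_l\ge0$. A \emph{switch} in rows $i,l$ exchanges an element of $X_i\setminus X_l$ with an element of $X_l\setminus X_i$. Let $S_{il}(X)$ be the set of the $a_{il}b_{il}$ tables obtained from $X$ in this way.

\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that, for all margins, for $X$ uniform on $\Omega_{\rr,\cc}$, and for every function $f$,
\begin{equation}\label{eq:poincare}
\Var f\le C\,\E\sum_{i<l}\ \sum_{Y\in S_{il}(X)}w_{il}\,(f(Y)-f(X))^2,
\end{equation}
where
\[
w_{il}=\frac{r_i+m}{a_{il}\,\big(r_i+m+(l-i)b_{il}\big)}.
\]
\end{theorem}

\begin{corollary}\label{cor:gap}
Consider the Markov chain that picks rows $i<l$ with probability proportional to $(r_i+m)/(l-i)$ and applies a uniformly random switch in these rows, if there is one. For all margins, its inverse spectral gap is $O((N+m^2)\log m)$. In particular, every statistic that changes by at most $1$ under a switch has variance $O((N+m^2)\log m)$.
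\end{corollary}
\begin{proof}
The chain is symmetric, because a switch in rows $i,l$ preserves $a_{il}$ and $b_{il}$. We have $w_{il}\le(r_i+m)/((l-i)a_{il}b_{il})$ and $\sum_{i<l}(r_i+m)/(l-i)=O((N+m^2)\log m)$. Now apply~\eqref{eq:poincare}.
\end{proof}

\begin{remark}
Both terms in Corollary~\ref{cor:gap} are needed. For regular tables of density at most $1/2$, a sum of the entries with random signs has variance at least $N/2$ on average. So every symmetric chain that makes one switch per step has inverse gap $\Omega(N)$.

For the second term, take $\rr=(2,\dots,2)$ and $\cc=(m-1,m-1,1,1)$. Let $f=1$ if $\{1,3\}$ is a row, $f=-1$ if $\{1,4\}$ is a row, and $f=0$ otherwise. Then $\Var f=1-O(1/m)$, but a switch in two given rows can change $f$ for only an $O(m^{-2})$ fraction of the tables. So the inverse gap is $\Omega(m^2)$ whenever the pair of rows is chosen independently of the table.
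\end{remark}

In a conditional test of fit~\cite{BC,CDHL}, one estimates the probability that a uniform table is more extreme than the observed one. The margins are dictated by the data, which is why guarantees for all margins matter. In this application the cost in Theorem~\ref{thm:main} is paid only once. After the first sample, such a probability can be estimated to within $\epsilon$ in further time $\Ot((N+m^2)/\epsilon^2)$; see Remark~\ref{rem:average}.

\section{Related Work}\label{sec:related}

The first polynomial-time sampler for arbitrary margins is due to Jerrum, Sinclair and Vigoda~\cite{JSV}. It reduces the problem to perfect matchings in a graph with $\Theta(mn)$ vertices. Chen, Guo, Vigoda and Yang~\cite{CGVY} recently approximated the permanent in time nearly cubic in the order of the matrix, which through this reduction corresponds to $\Ot(n^6)$ for $n\times n$ tables. Bez\'akov\'a, Bhatnagar and Vigoda~\cite{BBV} gave a direct annealing algorithm, which takes time $\Ot(n^{11})$ on dense tables.

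The closest earlier work is that of Fu, Qin and Wang~\cite{FQW}. They proved the conjecture of Kannan, Tetali and Vempala~\cite{KTV} for binary tables, by showing that the usual switch chain has inverse gap at most $\binom m2\binom n2$. They deduce this from the bound $\binom m2$ for the Curveball chain~\cite{Strona}, which resamples a uniformly chosen pair of rows. Both bounds are sharp in the worst case. A Curveball step costs $O(N/m)$ on average, and $\log|\Omega_{\rr,\cc}|\le N\log n$, so their theorem gives a sampler with running time $\Ot(mN^2)$. Rapid mixing for all degrees has since been proved for the Snake algorithm~\cite{NWZ} and for the switch chain on simple graphs~\cite{OA}.

Faster methods are known under restrictions. For example, Arman, Gao and Wormald~\cite{AGW} sample exactly in linear expected time when all degrees are $O(N^{1/4})$, and Tikhomirov and Youssef~\cite{TY} prove sharp Poincar\'e inequalities for sparse regular margins. The importance sampler of Chen, Diaconis, Holmes and Liu~\cite{CDHL} is often fast in practice, but needs exponential time for some margins~\cite{BSSV}.

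Our proof of Theorem~\ref{thm:gap} uses the framework of~\cite{FQW}, namely Caputo's reduction to three rows~\cite{Caputo} and the decomposition of the three-row problem into Johnson harmonics. Fu, Qin and Wang show that each triple of rows contributes a nonnegative amount to the square of the generator. We prove an explicit positive lower bound for this contribution, and add it up over all rows lying between two given ones. The duality familiar from the Brascamp--Lieb inequality~\cite{BL} then produces the weights $w_{il}$.

A spectral gap alone loses a factor $\log|\Omega_{\rr,\cc}|$, which can be of order $N$. We replace this factor by $\Ot(m+\sqrt N)$. To do so we start from an exactly uniform table with slightly wrong row sums, drawn from a maximum entropy distribution in the spirit of Barvinok~\cite{Barvinok}. We then correct the row sums along covering relations of the dominance order, which were described by Brylawski~\cite{Bry}. To find switches quickly we walk along rows and columns, an idea also used in~\cite{Wang}, and we analyze the resulting chain by a weak Poincar\'e inequality~\cite{RW}.

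\section{Preliminaries}\label{sec:prelim}

Put $M=N+m^2$ and $L=\lceil C_0\log(N/\epsilon)\rceil$, where $C_0\ge1$ is a constant chosen at the end of Section~\ref{sec:main}. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. An event holds \emph{with high probability} if it fails with probability at most $N^{O(1)}e^{-L}$. None of these implicit constants depends on $C_0$. From now on row sums may be zero, but we keep $m,n\le N$.

We use the following fact throughout. Let $X$ be uniform, and condition on all rows other than $i<l$. This determines $a_{il}$, $b_{il}$ and the set of columns in which rows $i$ and $l$ differ, and $X_i\setminus X_l$ is a uniformly random $a_{il}$-subset of that set. Since $a_{il}\ge b_{il}$,
\begin{equation}\label{eq:mono}
\PP(X_{ij}=1\mid\text{other rows})\ge\PP(X_{lj}=1\mid\text{other rows})\quad\text{for all }j.
\end{equation}
The same holds with rows and columns interchanged.

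The column sums $\cc$ stay fixed during the algorithm, so we write $\Omega_\lambda$ for $\Omega_{\lambda,\cc}$. For any vector $\lambda$ of row sums, let
\[
F_t(\lambda)=\sum_j\min\{c_j,t\}-\sum_{i\le t}\lambda_i .
\]
In every table with row sums $\lambda$,
\begin{equation}\label{eq:flow}
F_t(\lambda)=\sum_j\min\big\{\#\{i\le t: X_{ij}=0\},\ \#\{l>t: X_{lj}=1\}\big\}.
\end{equation}
We say that $\lambda$ \emph{dominates} $\rr$ if $F_t(\lambda)\le F_t(\rr)$ for all $t$.

A \emph{Bernoulli sum} is a random variable distributed as a sum of independent Bernoulli variables, that is, one whose generating polynomial has only real roots. If $Z$ is a Bernoulli sum bounded by an integer $k$, then $k-Z$ is one as well. A Bernoulli sum satisfies
\begin{equation}\label{eq:inverse}
\Var Z\le\E Z,\qquad \E\frac1{Z+1}=\int_0^1\E x^Z\,dx\le\int_0^1e^{-(1-x)\E Z}dx\le\frac1{\E Z}.
\end{equation}
By Bernstein's inequality, with probability at least $1-e^{-L}$,
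\begin{equation}\label{eq:chernoff}
|Z-\E Z|\lesssim\sqrt{L\,\E Z}+L,\quad\text{and hence}\quad Z\lesssim\E Z+L,\quad\E Z\lesssim Z+L.
\end{equation}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. The elementary symmetric polynomials $e_k$ are stable. The following operations send stable polynomials to stable polynomials or to zero: products, differentiation, positive rescaling of a variable, identification of variables, and substitution of a real value~\cite{Wagner}. So does the extraction of a coefficient. A stable polynomial in one variable has only real roots.

\begin{lemma}\label{lem:line}
In a uniform table with any margins, the number of ones in a fixed set of cells of one row, or of one column, is a Bernoulli sum. So is the number of zeros.
\end{lemma}
\begin{proof}
By symmetry, consider row $i$ and a set $J$ of columns. The coefficient of $z_1^{c_1}\cdots z_n^{c_n}$ in the stable polynomial
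\[
\prod_{k\ne i}e_{r_k}(z)\prod_{j\in J}(z_j+x)\prod_{j\notin J}(z_j+1)
\]
is proportional to the generating polynomial of $|J\setminus X_i|$.
\end{proof}

\begin{lemma}\label{lem:overlap}
For all margins and all $i<l$ there is a number $b^*\in[1,N+1]$ such that a uniform table satisfies $b^*/L\lesssim b_{il}+1\lesssim Lb^*$ with probability at least $1-e^{-L}$.
\end{lemma}
\begin{proof}
Let $W_d$ count the ways to fill the rows other than $i,l$ so that every column lacks $0$, $1$ or $2$ ones, and exactly $d$ columns lack one. The coefficient of $z_1^{c_1}\cdots z_n^{c_n}$ in $\prod_{k\ne i,l}e_{r_k}(z)\prod_j(z_j+x)(z_j+1)$ is
\[
\sum_dW_d\,(x+1)^d\,x^{\,n-(r_i+r_l+d)/2},
\]
and it has only real roots. All $d$ in this sum have the same parity. Hence $\sum_dW_d\,y^{\lfloor d/2\rfloor}$ has only real roots, since a non-real root $y$ would give a non-real solution of $(x+1)^2=yx$. By Newton's inequalities its nonzero coefficients are consecutive, and $(\lfloor d/2\rfloor+1)W_{d+2}/W_d$ is non-increasing along them.

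The probability $P(b)$ that $b_{il}=b$ is proportional to $W_d\binom db$, where $a=b+r_i-r_l$ and $d=a+b$. Therefore
\[
\rho(b):=\frac{(b+1)P(b+1)}{P(b)}=\frac{(\lfloor d/2\rfloor+1)W_{d+2}}{W_d}\cdot\frac{(d+1)(d+2)}{(\lfloor d/2\rfloor+1)(a+1)}.
\]
The last factor lies in $[2,4]$, so $\rho(b')\le2\rho(b)$ for $b\le b'$ in the support. Let $b_0$ be a mode of $P$. Then $P(b+1)\le P(b)/2$ for $b\ge4(b_0+1)$, and $P(b)\le P(b+1)/2$ for $b+1\le b_0/4$. The lemma follows with $b^*=b_0+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The algorithm has three components, described by the following propositions. The first is an efficiently implementable form of Theorem~\ref{thm:gap}. It restores uniformity after a small disturbance.

\begin{proposition}\label{prop:chain}
For every non-increasing $\lambda$ with $\Omega_\lambda\ne\emptyset$, there is a randomized procedure on $\Omega_\lambda$ that runs in time $\Ot(M)$ and has the following property. If its input has density at most $W$ with respect to the uniform distribution, then its output is within total variation distance $WN^{O(1)}e^{-L/2}$ of uniform.
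\end{proposition}

The second provides the starting point.

\begin{proposition}\label{prop:start}
In time $\Ot(m^3+mn)$ one can generate a non-increasing vector $\lambda$ and a table which, given $\lambda$, is uniform on $\Omega_\lambda$. With high probability, $\lambda$ dominates $\rr$ and
\[
\log\frac{|\Omega_\rr|}{|\Omega_\lambda|}\lesssim(m+\sqrt N)L^2 .
\]
\end{proposition}

The third moves the row sums from $\lambda$ to $\rr$, and estimates the disturbance caused by each move.

\begin{proposition}\label{prop:path}
Let $\lambda$ be non-increasing, dominate $\rr$, and satisfy $\Omega_\lambda\ne\emptyset$. Then $\lambda$ determines a sequence of non-increasing vectors $\lambda=\lambda^0,\dots,\lambda^K=\rr$ with $K\le mN$, randomized maps from $\Omega_{\lambda^{t-1}}$ to $\Omega_{\lambda^t}$ called transfers, and functions $\xi_t$ on $\Omega_{\lambda^t}$. With $\gamma_t=\log(|\Omega_{\lambda^t}|/|\Omega_{\lambda^{t-1}}|)$, they have the following properties.
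\begin{enumerate}[(i)]
\item A transfer does not increase the largest probability of a single table.
\item $0<\gamma_t\le3\log N$.
\item A uniform table in $\Omega_{\lambda^t}$ satisfies $L^{-3}\gamma_t\lesssim\xi_t\lesssim L^3\gamma_t$ with high probability.
\item In a run of consecutive transfers, after a set-up time $\Ot(N)$, finding $\lambda^t$, performing the transfer and evaluating $\xi_t$ take time $\Ot(N\gamma_t)$.
\end{enumerate}
\end{proposition}

We prove Theorem~\ref{thm:gap} in Section~\ref{sec:gap} and the propositions in Sections~\ref{sec:chain}--\ref{sec:path}. We now deduce Theorem~\ref{thm:main}.

By transposing, assume $m\le n$. Choose $R=O(L^3)$ so that the bounds in (iii) imply $\gamma_t/R\le\xi_t\le R\gamma_t$. The algorithm applies Proposition~\ref{prop:start} and then works in stages. In each stage it performs transfers until the values $\xi_t$ observed in that stage add up to at least $1/R$, or the row sums reach $\rr$. It then applies Proposition~\ref{prop:chain}. It stops after the stage in which $\rr$ is reached.

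Consider a stage that starts from an exactly uniform table in $\Omega_{\lambda^p}$. Let $X^t$, for $t>p$, be the tables produced if the transfers are continued without interruption, and let $\tau$ be the index at which the stage ends. Let $q$ be the first index with $\gamma_{p+1}+\dots+\gamma_q\ge1$, or $q=K$ if there is none.

By (i) and (ii), for $t\le q$ the law of $X^t$ has density at most $|\Omega_{\lambda^t}|/|\Omega_{\lambda^p}|\le eN^3$. So the bounds in (iii) hold for all these $X^t$ with high probability. In that case $\tau\le q$, and
\begin{equation}\label{eq:progress}
\tau=K\qquad\text{or}\qquad\gamma_{p+1}+\dots+\gamma_\tau\ge R^{-2}.
\end{equation}
For $t\le q$, the law of $X^t$ given $\tau=t$ has density at most $eN^3/\PP(\tau=t)$. Apply Proposition~\ref{prop:chain} and sum over $t$. We find that the output of the stage can be coupled with a table that is uniform on $\Omega_{\lambda^\tau}$ given $\tau$, with failure probability $N^{O(1)}e^{-L/2}$.

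There are at most $mN$ stages. So, except with probability $N^{O(1)}e^{-L/2}$, the conclusion of Proposition~\ref{prop:start} holds, all couplings succeed, and every stage satisfies~\eqref{eq:progress}. Since $\sum_t\gamma_t=\Ot(m+\sqrt N)$, there are then $\Ot(m+\sqrt N)$ stages. By (iv), the total time is
\[
\Ot\big(m^3+mn+(N+m^2)(m+\sqrt N)\big)=\Ot(m^3+N^{3/2}).
\]
If $\lambda$ does not dominate $\rr$, or this time bound is exceeded, we return the table given by Ryser's greedy construction~\cite{Ryser}, which takes time $\Ot(mn)$. For $C_0$ large, the total error is at most $\epsilon$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

Norms and inner products are taken with respect to the uniform distribution. For $i<l$, define the orthogonal projection
\[
Q_{il}f=f-\E[f\mid\text{rows other than }i,l].
\]
Let $H=\sum_{i<l}Q_{il}$. For a set $T$ of three rows, let $H_T$ be the sum of $Q_{il}$ over the three pairs in $T$.

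\begin{lemma}\label{lem:triple}
There is an absolute constant $\beta_0$ such that, for all $T=\{i<k<l\}$ and all $f$,
\[
\langle f,(H_T^2-H_T)f\rangle\gtrsim\E\Big[\mathbf 1(b_{il}\ge\beta_0)\,\frac{b_{il}}{r_i+m}\,(Q_{il}f)^2\Big].
\]
\end{lemma}

We first deduce the theorem. Switches connect $\Omega_{\rr,\cc}$~\cite{Ryser}, so the kernel of $H$ consists of the constants, and we can write $f-\E f=H\phi$. Projections for disjoint pairs of rows commute, so their product is positive semidefinite. Expanding the square gives
\[
\Var f=\|H\phi\|^2\ge\sum_{i<l}\|Q_{il}\phi\|^2+\sum_T\langle\phi,(H_T^2-H_T)\phi\rangle .
\]
Put $\omega_{il}=1+(l-i)b_{il}/(r_i+m)$. This is $O(1)$ if $b_{il}<\beta_0$ or $l=i+1$. Each pair $i<l$ is the outer pair of $l-i-1$ triples, so Lemma~\ref{lem:triple} yields
\[
\sum_{i<l}\E\big[\omega_{il}(Q_{il}\phi)^2\big]\lesssim\Var f .
\]
We also have $\Var f=\sum_{i<l}\langle Q_{il}\phi,Q_{il}f\rangle$. By the Cauchy--Schwarz inequality,
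\[
\Var f\lesssim\sum_{i<l}\E\big[(Q_{il}f)^2/\omega_{il}\big].
\]
Now condition on the rows other than $i,l$, which fixes $\omega_{il}$. The Bernoulli--Laplace walk on the $a$-subsets of an $(a+b)$-set, with each exchange at rate $1$, has spectral gap $a+b$~\cite{DS}. Hence the conditional mean of $(Q_{il}f)^2$ is at most that of $a_{il}^{-1}\sum_{Y\in S_{il}(X)}(f(Y)-f(X))^2$. Since $w_{il}=1/(a_{il}\omega_{il})$, this proves~\eqref{eq:poincare}.

\topic{Proof of Lemma~\ref{lem:triple}}

Condition on the rows outside $T$, and rename the rows of $T$ as $1,2,3$. For the rest of this section, $\{i,j,l\}=\{1,2,3\}$. Delete the columns with sum $0$ or $3$ in these rows. There remain $A$ columns with sum $1$, which we call of the \emph{first kind}, and $B$ columns with sum $2$, of the \emph{second kind}. Let $D=A+B\le3r_1$.

In a column of the first kind, mark the one. In a column of the second kind, mark the zero. Let $u_i$ and $v_i$ be the numbers of marks of the two kinds in row $i$, and let $s_i=u_i+v_i$. The marking is uniform subject to $u_i-v_i=\delta_i$, where $\delta_1\ge\delta_2\ge\delta_3$ are fixed. Thus $(u_1,u_2,u_3)$ has probability proportional to
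\begin{equation}\label{eq:counts}
\prod_{i=1}^3\frac1{u_i!\,v_i!}.
\end{equation}
The quantities $F_1=u_2+u_3+v_1$ and $F_2=u_3+v_1+v_2$ are constant. With $\beta=\min\{F_1,F_2\}\le D$, we have
\begin{equation}\label{eq:bs}
b_{12}=F_1-u_3,\qquad b_{23}=F_2-v_1,\qquad b_{13}=u_3+v_1\le\beta .
\end{equation}
Complementing all entries and reversing the rows exchanges the two kinds of columns, exchanges rows $1$ and $3$, and preserves $\beta$. We call this the \emph{mirror symmetry}.

\begin{lemma}\label{lem:defect}
Let $f_i$ be a mean-zero function of row $i$, for $i=1,2,3$, and put
\[
\mathcal D=\sum_i\|f_i\|^2-2\sum_{i<j}\langle f_i,f_j\rangle .
\]
Then $\mathcal D\ge0$. If $\beta\ge\beta_0$, then also $\langle f_1,f_3\rangle\lesssim(D/\beta)\,\mathcal D$.
\end{lemma}

The inequality $\mathcal D\ge0$ is the three-row theorem of~\cite{FQW}. We recover it while proving the second assertion.

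To deduce Lemma~\ref{lem:triple}, we may assume $\E f=0$. Let $f_i$ be the conditional mean of $f$ given row $i$, and let $h=2f-f_1-f_2-f_3$. Since $H_Tf=3f-f_1-f_2-f_3$ and $(H_T-I)^2\ge0$,
\[
\langle f,(H_T^2-H_T)f\rangle\ge\langle f,(H_T-I)f\rangle=2\|f\|^2-\sum_i\|f_i\|^2=\tfrac12\big(\|h\|^2+\mathcal D\big)\ge0 .
\]
Moreover, $2Q_{13}f=h+(f_1+f_3-f_2)$ and $\|f_1+f_3-f_2\|^2=\mathcal D+4\langle f_1,f_3\rangle$. So for $\beta\ge\beta_0$ we get $\|Q_{13}f\|^2\lesssim(D/\beta)(\|h\|^2+\mathcal D)$. As $\beta\ge b_{13}$ and $D\le3r_1$, averaging over the rows outside $T$ proves Lemma~\ref{lem:triple}.

\topic{Proof of Lemma~\ref{lem:defect}}

Both assertions compare quadratic forms that are invariant under permutations of the columns of each kind. The functions on the $u$-subsets of an $A$-set decompose, without multiplicity, into pairwise non-isomorphic absolutely irreducible representations indexed by $0\le p\le\min\{u,A-u\}$. The $p$-th does not depend on $u$ up to isomorphism, and is spanned by the permuted copies of $(x_1-x_2)\cdots(x_{2p-1}-x_{2p})$~\cite{Filmus}. By Schur's lemma it therefore suffices to treat, for each $p\le A/2$ and $q\le B/2$, functions of the form
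\[
f_i=\psi_i\,g_i(u_i).
\]
Here we fix $p$ disjoint ordered pairs of columns of the first kind and $q$ of the second, and $\psi_i$ is the product over these pairs of the difference between the indicators that the two columns are marked in row $i$.

First let $p+q\ge1$. Write $x\ff p=x(x-1)\cdots(x-p+1)$, and put
\[
\sigma=(-1)^{p+q},\qquad z_i=u_i\ff p\,v_i\ff q,\qquad\zeta_i=(A-u_i)\ff p\,(B-v_i)\ff q-z_j-z_l .
\]
Then $\zeta_i\ge0$, since it counts ordered choices of $p$ marks of the first kind and $q$ of the second that avoid row $i$ and do not all lie in one row. Averaging over the markings with given counts shows that, up to a common positive factor which we suppress,
\[
\|f_i\|^2=\E[z_i(\zeta_i+z_j+z_l)g_i^2],\qquad\langle f_i,f_j\rangle=\sigma\,\E[z_iz_jg_ig_j].
\]
Consequently
\begin{equation}\label{eq:sos}
\mathcal D=\E\Big[\sum_iz_i\zeta_ig_i^2+\sum_{i<j}z_iz_j(g_i-\sigma g_j)^2\Big]\ge0 .
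\end{equation}
Since $\sigma g_1g_3\le2\min\{g_1^2,g_3^2\}+(g_1-\sigma g_3)^2$, it remains to show that, for $\beta\ge5$,
\begin{equation}\label{eq:goal}
\E\big[z_1z_3\min\{g_1^2,g_3^2\}\big]\lesssim(D/\beta)\,\mathcal D .
\end{equation}

\medskip\noindent\emph{Case 1: $p+q\ge2$.}
Suppose that $p\ge1$ and, if $(p,q)=(1,1)$, that $s_2+s_3\ge3$. This hypothesis depends only on row $1$. We claim that it implies
\begin{equation}\label{eq:mixed}
\E[z_3\mid\text{row }1]\le2\,\E[\zeta_1\mid\text{row }1].
\end{equation}
Choose $p$ columns of the first kind and $q$ of the second among those not marked in row $1$. With $a=a_{23}$ and $b=b_{23}$, all of them are marked in row $3$ with probability $b\ff pa\ff q/(a+b)\ff{p+q}$. Assume this is positive, and put $x=a-q$ and $y=b-p$.

Moving one chosen mark of the first kind to row $2$ multiplies the probability by $x/(y+1)$, which is at least $1$ if $q=0$. If $q\ge1$, moving one of the second kind multiplies it by $y/(x+1)$. One of these two factors is at least $1/2$, unless $x=y=0$. In that case $p+q=s_2+s_3\ge3$, and moving one mark of each kind leaves the probability unchanged. In all cases the new pattern has marks in both rows. This proves~\eqref{eq:mixed}.

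Every table satisfies the hypothesis or its mirror image, because $(s_2+s_3)+(s_1+s_2)\ge D\ge5$. So the left side of~\eqref{eq:goal} is at most $2\E[z_1\zeta_1g_1^2+z_3\zeta_3g_3^2]\le2\mathcal D$.

\medskip\noindent\emph{Case 2: $p+q=1$.}
By the mirror symmetry we may take $(p,q)=(1,0)$. Then $A\ge2$ and $\mathcal D=\E\sum_{i<j}u_iu_j(g_i+g_j)^2$. We use the identity
\begin{equation}\label{eq:triangle}
2g_i=(g_i+g_j)+(g_i+g_l)-(g_j+g_l).
\end{equation}

Suppose $A\ge3$. By~\eqref{eq:triangle} and the Cauchy--Schwarz inequality, $\mathcal D\ge(4/A)\,\E[u_1u_2u_3g_i^2]$ for each $i$. The first two moments of the hypergeometric distribution, together with $a_{23}\ge b_{23}$ and~\eqref{eq:bs}, give
\begin{align*}
\E[u_2u_3\mid\text{row }1]&\ge\tfrac12(A-u_1-1)\,\E[u_3\mid\text{row }1],\\
\E[u_1u_2\mid\text{row }3]&\ge D^{-1}(A-u_3-1)(F_1-u_3)\,\E[u_1\mid\text{row }3].
\end{align*}
Since $A-u_1\ge u_3$, we obtain
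\[
\mathcal D\gtrsim\E\Big[u_1u_3\min\{g_1^2,g_3^2\}\Big(\frac{u_3-1}A+\frac{(A-u_3-1)(F_1-u_3)}{AD}\Big)\Big].
\]
If $u_3-1\ge\min\{A,\beta\}/4$, the first fraction is at least $\beta/(4D)$. Otherwise $F_1-u_3\ge\beta/2$ and $A-u_3-1\ge A/4$, so the second is at least $\beta/(8D)$. This gives~\eqref{eq:goal}.

Suppose $A=2$. Only $u=(1,0,1)$ contributes to the left side of~\eqref{eq:goal}, and for these counts $v_3\ge v_1=F_1-1$. By~\eqref{eq:counts}, the probabilities of $(0,1,1)$ and $(1,1,0)$ are $v_1/(v_2+1)$ and $v_3/(v_2+1)$ times that of $(1,0,1)$. Both ratios are at least $\beta/(2D)$. Applying~\eqref{eq:triangle} to $g_1(1),g_2(1),g_3(1)$ gives~\eqref{eq:goal}.

\medskip\noindent\emph{Case 3: $p=q=0$.}
Now $f_i=g_i(u_i)$, and we may assume that the counts are not deterministic. Let $\kappa$ be the largest eigenvalue, on mean-zero triples, of the self-adjoint map $(f_i)\mapsto(\E[f_j+f_l\mid u_i])$. Then $\mathcal D\ge(1-\kappa)\sum_i\|f_i\|^2$. It suffices to prove that $\kappa\le1$, and that $1-\kappa\gtrsim\beta/D$ when $\beta\ge\beta_0$. Take $(f_i)$ to be an eigenvector, and set $G_i(x)=g_i(x+1)-g_i(x)$.

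Let $\nu$ be the law of the three-row model with $A-1$ and $B-1$ columns of the two kinds and the same $\delta_i$. The values of $u_i$ under $\nu$ are exactly those $x$ for which $x$ and $x+1$ are both possible in the original model. Fix such an $x$. By~\eqref{eq:counts}, the law of $(u_j,u_l)$ given $u_i=x+1$ equals its law under $\nu$ given $u_i=x$.

Let bars denote means in the original model given $u_i=x$. We claim that this conditional law is obtained by sampling from $\nu(\,\cdot\mid u_i=x)$ and then adding $1$ to $u_j$ or to $u_l$, with probabilities proportional to
\[
\alpha_{ij}=u_l+\bar v_l\qquad\text{and}\qquad\alpha_{il}=u_j+\bar v_j
\]
respectively. The sum $d_i=\alpha_{ij}+\alpha_{il}\le D$ depends only on $x$. So the probability of arriving at given counts is proportional to~\eqref{eq:counts} times
\[
u_jv_j(u_l+\bar v_l)+u_lv_l(u_j+\bar v_j).
\]
Each column marked in row $j$ or $l$ has its one in row $j$ with the same probability, so $\bar u_j\bar v_j=\bar u_l\bar v_l=:\Pi$. With $t=u_j-\bar u_j$, the last display equals
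\[
(\Pi+\bar s_jt+t^2)(\bar s_l-t)+(\Pi-\bar s_lt+t^2)(\bar s_j+t)=\Pi\,(\bar s_j+\bar s_l).
\]
This is constant, which proves the claim.

Taking differences in the eigenvalue equation now gives
\begin{equation}\label{eq:eigen}
\kappa\,d_iG_i=-\E_\nu[\alpha_{ij}G_j+\alpha_{il}G_l\mid u_i].
\end{equation}
At a point where $\max_i|G_i|$ is attained, this shows $|\kappa|\le1$.

Assume from now on that $\kappa\ge1/2$ and that $\beta$ is large. Under $\nu$, write $\alpha_{ij}=s_l+1+\eta_{ij}$, where $\eta_{ij}=\bar v_l-v_l-1$. Given $u_i$, the variable $v_l$ is a Bernoulli sum by Lemma~\ref{lem:line}. By the claim, its mean $\mu$ satisfies $0\le\bar v_l-\mu\le1$. By~\eqref{eq:inverse}, the conditional mean of $(v_l+1-\mu)^2/(v_l+1)$ is at most $1$. Hence
\[
\E_\nu[\eta_{ij}^2/(s_l+1)\mid u_i]\le4 .
\]
Let $J=\sum_{i<j}(s_l+1)(G_i+G_j)^2$. From~\eqref{eq:eigen} and the bound
\[
|\eta_{ij}G_i(G_i+G_j)|\le\tfrac14(s_l+1)(G_i+G_j)^2+G_i^2\eta_{ij}^2/(s_l+1),
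\]
we get
\begin{align}
(1-\kappa)\sum_i\E_\nu[d_iG_i^2]&=\sum_{i\ne j}\E_\nu[\alpha_{ij}G_i(G_i+G_j)]\notag\\
&\ge\tfrac12\E_\nu J-8\sum_i\E_\nu G_i^2 .\label{eq:energy}
\end{align}
As $d_i\le D$, the proof will be complete once we show that
\begin{equation}\label{eq:frustration}
\sum_i\E_\nu G_i^2\lesssim\beta^{-1}\,\E_\nu J .
\end{equation}

Call an index $i$ \emph{linked} if $s_j+s_l\ge\beta/5$. This depends only on $u_i$. If $i$ and $j$ are both linked, then $s_l\ge\beta/10$ or $s_i,s_j\ge\beta/10$. In either case
\begin{equation}\label{eq:linked}
G_i^2\lesssim G_j^2+J/\beta .
\end{equation}
If $s_1,s_2,s_3\ge\beta/10$, then $G_i^2\lesssim J/\beta$ for all $i$, by the identity~\eqref{eq:triangle}.

Under $\nu$, the relations~\eqref{eq:bs} hold with $F_1-1$ and $F_2-1$. After resampling rows $1,2$, the mean of $v_1$ is at most $(v_1+v_2)/2\le(F_2-1)/2$. By Markov's inequality we then have $b_{23}\ge\beta/5$ with probability at least $1/3$. Likewise, resampling rows $2,3$ gives $b_{12}\ge\beta/5$ with probability at least $1/3$. If $b_{jl}\ge\beta/5$, then resampling rows $j<l$ gives $s_j,s_l\ge\beta/10$ with probability $1-O(1/\beta)$. Indeed, $s_j=2u_j-\delta_j$ has mean at least $b_{jl}$ and variance at most four times its mean, and the same is true of $s_l$.

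Draw $Y_0$ from $\nu$, and obtain $Y_1,Y_2,Y_3$ by resampling the pairs $\{1,2\}$, $\{2,3\}$, $\{1,2\}$ in turn. Each $Y_k$ has law $\nu$. Whatever the value of $Y_0$, with probability at least $1/10$ we have
\[
b_{23}(Y_1)\ge\beta/5,\qquad b_{12}(Y_2)\ge\beta/5,\qquad\min_is_i(Y_3)\ge\beta/10 .
\]
On this event, if $3$ is linked in $Y_0$, then $1$ and $3$ are linked in both $Y_1$ and $Y_2$. Also $G_3(Y_0)=G_3(Y_1)$, $G_1(Y_1)=G_1(Y_2)$ and $G_3(Y_2)=G_3(Y_3)$. Two applications of~\eqref{eq:linked} give
\[
G_3(Y_0)^2\lesssim\big(J(Y_1)+J(Y_2)+J(Y_3)\big)/\beta .
\]
Thus $\E_\nu[G_i^2\,\mathbf 1(i\text{ linked})]\lesssim\E_\nu J/\beta$ for $i=3$, and symmetrically for $i=1$. One of $1$ and $3$ is always linked, so~\eqref{eq:linked} gives the same bound for $i=2$.

Finally, if $i$ is not linked, then $j$ and $l$ are. In that case we use $G_i^2\le4\,\E_\nu[G_j^2+G_l^2\mid u_i]$, which follows from~\eqref{eq:eigen} and $\kappa\ge1/2$. This proves~\eqref{eq:frustration}, and with it Lemma~\ref{lem:defect}.

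\section{Proof of Proposition~\ref{prop:chain}}\label{sec:chain}

We write $\rr$ for $\lambda$ in this section. The chain of Corollary~\ref{cor:gap} is not obviously cheap to simulate, because $X_l\setminus X_i$ can be a tiny subset of a long row. We show that in a typical table every switch can be located through a few ranks, which are small enough to be guessed. Let
\begin{align*}
o_i(j)&=\text{the number of ones of row $i$ in columns }j,\dots,n,\\
z_i(j)&=\text{the number of zeros of row $i$ in columns }1,\dots,j,\\
g_{il}(j)&=\text{the number of ones of column $j$ in rows }l,\dots,2l-i-1.
\end{align*}
Rows with index above $m$ are ignored.

\begin{lemma}\label{lem:ranks}
With high probability, a uniform table satisfies the following for all $i<l$, $j\in X_i\setminus X_l$ and $j'\in X_l\setminus X_i$.
\begin{enumerate}[(a)]
\item $\min\{o_i(j),z_l(j)\}\lesssim La_{il}$.
\item If $z_i(j')\le r_i$, then $z_i(j')\,g_{il}(j')\lesssim L\big(r_i+(l-i)b_{il}\big)$.
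\item If $z_i(j')>r_i$, then $o_l(j')\lesssim Lb_{il}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i<l$ and condition on $X_i$. The other rows form a uniform table with column sums $c_j-X_{ij}$. Let $p_j$ be the conditional probability that $X_{lj}=1$. By the column version of~\eqref{eq:mono},
\begin{equation}\label{eq:pmono}
p_u\ge p_v\qquad\text{whenever }u\le v\text{ and }u\notin X_i .
\end{equation}
Put $U_j=\{1,\dots,j\}\setminus X_i$ and $V_j=\{j,\dots,n\}\cap X_i$. By Lemma~\ref{lem:line} and a union bound, we may assume~\eqref{eq:chernoff}, with conditional means, for every $g_{il}(j)$ and for the numbers of ones and zeros of row $l$ in every $U_j$ and $V_j$. Row $l$ has at most $b_{il}$ ones in $U_j$ and at most $a_{il}$ zeros in $V_j$. We may also assume $a_{il}\ge b_{il}\ge1$.

For (a), suppose first that $p_u\ge1/2$ on $U_j$. Then the expected number of zeros of row $l$ in $U_j$ is at most the expected number of ones. So there are $O(b_{il}+L)$ such zeros, and $z_l(j)\lesssim a_{il}+L$. Otherwise $p_v\le1/2$ on $V_j$ by~\eqref{eq:pmono}. Then $o_i(j)=|V_j|$ is at most twice the expected number of zeros of row $l$ in $V_j$, which is $O(a_{il}+L)$.

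For (b) and (c), note that~\eqref{eq:pmono} gives
\[
z_i(j')\,p_{j'}\le\sum_{u\in U_{j'}}p_u\lesssim b_{il}+L .
\]
By~\eqref{eq:mono}, the mean of $g_{il}(j')$ is at most $(l-i)p_{j'}$. So $g_{il}(j')\lesssim(l-i)p_{j'}+L$, which proves (b). If $z_i(j')>r_i\ge|V_{j'}|$, the expected number of ones of row $l$ in $V_{j'}$ is at most $z_i(j')p_{j'}\lesssim b_{il}+L$. This proves (c).
\end{proof}

A \emph{harmonic index} is a random $h\in\{1,\dots,N\}$ with probability proportional to $1/h$. Each value has probability $\gtrsim1/(hL)$. From a table $X$, propose a switch as follows, using independent harmonic indices $h_1,h_2,h_3$.
\begin{enumerate}
\item Choose row $i$ with probability $(r_i+m)/M$.
\item With equal probabilities, do one of the following.
\begin{itemize}
\item Let $l=i+h_1$, and let $j'$ be the column of the $h_2$-th one of row $l$ from the right.
\item Let $j'$ be the column of the $h_1$-th zero of row $i$ from the left. Choose $s$ uniformly from $\{0,\dots,\lceil\log_2m\rceil\}$. Among the ones of column $j'$ in rows $i+1,\dots,i+2^s$, let $l$ be the row of the $h_2$-th from the bottom.
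\end{itemize}
\item With equal probabilities, let $j$ be the column of the $h_3$-th one of row $i$ from the right, or of the $h_3$-th zero of row $l$ from the left.
\item If all these choices exist, $j\in X_i\setminus X_l$ and $j'\in X_l\setminus X_i$, propose the corresponding switch. Otherwise stay at $X$.
\end{enumerate}
Let $q(X,Y)$ be the probability of proposing $Y$. We use the lazy Metropolis chain, with $P(X,Y)=\frac12\min\{q(X,Y),q(Y,X)\}$ for $Y\ne X$. Store the ones of each row and column in a balanced search tree with subtree sizes. After a set-up time $\Ot(N)$, a proposal and the two values of $q$ need $O(\log m)$ rank and selection queries. So a step takes time $\Ot(1)$.

Call a table \emph{good} if it satisfies the conclusions of Lemma~\ref{lem:ranks}. Let $X$ be good and $Y\in S_{il}(X)$. In case (b), consider the second option in step 2, with the least $s$ such that $2^s\ge l-i$. It finds $(l,j')$ with $h_1=z_i(j')$ and some $h_2\le g_{il}(j')$. In case (c), consider the first option. Either way, step 2 finds $(l,j')$ with probability $\gtrsim L^{-4}/(r_i+(l-i)b_{il})$. By (a), step 3 finds $j$ with probability $\gtrsim L^{-2}/a_{il}$. Hence
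\[
P(X,Y)\gtrsim\frac{w_{il}}{ML^6}\qquad\text{if $X$ and $Y$ are both good.}
\]
A table admits at most $N^2$ switches, and $w_{il}\le1$. So the terms of~\eqref{eq:poincare} in which $X$ or $Y$ is not good contribute at most $N^{O(1)}e^{-L}\|f\|_\infty^2$. Therefore, for some $T=O(ML^6)$,
\[
\Var f\le T\,\langle f,(I-P)f\rangle+N^{O(1)}e^{-L}\|f\|_\infty^2 .
\]
Since $P$ is lazy, $\Var(Pf)\le\Var f-\langle f,(I-P)f\rangle$. Also $\|Pf\|_\infty\le\|f\|_\infty$. Iterating,
\begin{equation}\label{eq:decay}
\Var(P^tf)\le\big(e^{-t/T}+N^{O(1)}e^{-L}\big)\|f\|_\infty^2 .
\end{equation}
Taking $f$ to be the density of the input and $t=\lceil TL\rceil$ proves Proposition~\ref{prop:chain}.

\begin{remark}\label{rem:average}
Start this chain from a uniform table, and let $f$ take values in $[0,1]$. By~\eqref{eq:decay}, the average of $f$ over $t$ steps has variance $O(T/t)+N^{O(1)}e^{-L/2}$. For $C_0$ large and $t=\Ot(M/\epsilon^2)$ this is at most $\epsilon^2$, as stated in Section~\ref{sec:intro}.
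\end{remark}

\section{Proof of Proposition~\ref{prop:start}}\label{sec:start}

For $\theta\in[0,2L]^{m-1}$, consider the distribution on all binary matrices with column sums $\cc$ given by
\[
\pi_\theta(X)=\frac1{Z(\theta)}\exp\Big(-\sum_t\theta_tF_t\Big),
\]
where $F_t$ is evaluated at the row sums of $X$. Given its row sums, $X$ is uniform. We will draw $X$ from $\pi_\theta$ and sort its rows by their sums, which defines $\lambda$.

Put $\alpha_i=\theta_1+\dots+\theta_{i-1}$ and $x_i=e^{-\alpha_i}$. Under $\pi_\theta$ the columns are independent, and column $j$ has generating polynomial proportional to $e_{c_j}(x_1z_1,\dots,x_mz_m)$. By stability, each term of~\eqref{eq:flow} is a Bernoulli sum, and hence so is $F_t$. Exchanging two entries of a column shows that
\begin{equation}\label{eq:inversion}
\pi_\theta(X_{ij}=0,\,X_{lj}=1)\le e^{-(\alpha_l-\alpha_i)} .
\end{equation}

All values $e_k(x_i,\dots,x_m)$ can be tabulated in time $O(m^2)$. A column that still needs $k$ ones on reaching row $i$ receives one there with probability $x_ie_{k-1}(x_{i+1},\dots,x_m)/e_k(x_i,\dots,x_m)$. So $X$ can be sampled in time $O(m^2+mn)$. By propagating the expected number of columns that still need $k$ ones, we also obtain all the means $\E_\theta F_t$ in time $O(m^2)$.

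\topic{Choice of the parameters}

Let $f_t=F_t(\rr)\in[0,N]$ and $g_t=f_t-C_1(\sqrt{Lf_t}+L)$, where $C_1$ is a large constant. Call $\theta$ \emph{admissible} if, for every $t$,
\begin{align}
\E_\theta F_t\le g_t+1\quad&\text{or}\quad\theta_t\ge L,\label{eq:adm1}\\
\E_\theta F_t\ge g_t-1\quad&\text{or}\quad\theta_t\le1/N.\label{eq:adm2}
\end{align}
The convex function $\Phi(\theta)=\log Z(\theta)+\sum_t\theta_tg_t$ satisfies $\partial_t\Phi=g_t-\E_\theta F_t$ and $\partial_t^2\Phi=\Var_\theta F_t\le N$. If $\theta$ is not admissible, changing one coordinate by $1/N$ stays in the box and decreases $\Phi$ by at least $1/(2N)$. Hence every point of
\[
\mathcal K=\big\{\theta\in[0,2L]^{m-1}:\ \Phi(\theta)\le\min\Phi+1/(3N)\big\}
\]
is admissible, where the minimum is over the box. Shrinking the box towards a minimizer shows that $\mathcal K$ contains a ball of radius $(NL)^{-O(1)}$.

We use the following theorem of Lee, Sidford and Wong~\cite{LSW}. Given a separation oracle for a convex subset of a box of radius $\rho$ in $\mathbb R^d$, one can find a point of the set, or prove that it contains no ball of radius $\eta$. This takes in expectation $O(d\log(d\rho/\eta))$ oracle calls and $O(d^3\log^{O(1)}(d\rho/\eta))$ further time.

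Run this algorithm on $\mathcal K$, and stop at the first admissible point. Any other point is separated from $\mathcal K$ by a face of the box or by the gradient of $\Phi$. With $O(L)$ independent runs of bounded length, we find an admissible $\theta$ in time $\Ot(m^3)$ with high probability. If none is found, we take $\theta=0$.

\topic{Properties of the sample}

Let $\theta$ be admissible. With high probability, the following three statements hold.
\begin{enumerate}[(a)]
\item Every $F_t$ satisfies~\eqref{eq:chernoff}.
\item No column has a zero in a row $i$ and a one in a row $l$ with $\alpha_l-\alpha_i\ge L$.
\item The observed vector of row sums has probability at least $e^{-L}(n+1)^{-m}$.
\end{enumerate}
Statement (b) follows from~\eqref{eq:inversion}, and (c) holds because there are at most $(n+1)^m$ such vectors. Assume all three.

If $\theta_t\ge L$, then $F_t=0$ by (b) and~\eqref{eq:flow}. Otherwise~\eqref{eq:adm1} and (a) give $F_t\le f_t$, provided that $C_1$ is large. Sorting the rows can only decrease $F_t$, so $\lambda$ dominates $\rr$.

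If $\theta_t>1/N$, then~\eqref{eq:adm2} and (a) give $f_t-F_t\lesssim\sqrt{Lf_t}+L$, and therefore $f_t-F_t\lesssim\sqrt{LF_t}+L$. By (c),
\[
|\Omega_\rr|\,e^{-\sum_t\theta_tf_t}\le Z(\theta)\le e^L(n+1)^m\,|\Omega_\lambda|\,e^{-\sum_t\theta_tF_t}.
\]
It follows that
\begin{equation}\label{eq:deficit}
\log\frac{|\Omega_\rr|}{|\Omega_\lambda|}\lesssim mL^2+\sqrt L\,\sum_t\theta_t\sqrt{F_t}.
\end{equation}

To bound the last sum, let $T_s=\{i: sL\le\alpha_i<(s+1)L\}$ for integer $s$. For nonempty $T_s$, the set $I_s=T_{s-1}\cup T_s\cup T_{s+1}$ is an interval of rows. Put
\[
N_s=\sum_{j:\,c_j\in I_s}c_j,\qquad\eta_s=\min\Big\{1,\frac{|I_s|}{\min I_s}\Big\}\le2\sum_{i\in I_s}\frac1i .
\]
Then $\sum_sN_s\le3N$ and $\sum_s\eta_s\lesssim\log m$.

Let $t\in T_s$, and suppose column $j$ contributes to~\eqref{eq:flow}. It has a zero in a row $i\le t$ and a one in a row $l>t$. By (b), both rows lie in $I_s$, and the column consists of ones above $I_s$ and zeros below $I_s$. So $c_j\in I_s$, and the contribution is at most $\min\{|I_s|,c_j\}\le\eta_sc_j$. Thus $F_t\le\eta_sN_s$.

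Since $\sum_{t\in T_s}\theta_t\le3L$, the Cauchy--Schwarz inequality gives
\[
\sum_t\theta_t\sqrt{F_t}\le3L\sum_s\sqrt{\eta_sN_s}\lesssim L\sqrt{N\log m}.
\]
Together with~\eqref{eq:deficit}, this proves Proposition~\ref{prop:start}.

\section{Proof of Proposition~\ref{prop:path}}\label{sec:path}

We describe one step, from $\lambda\ne\rr$ to the next vector $\lambda'$. Let $i_0$ be the first index with $\lambda_{i_0}>r_{i_0}$, and $k_0$ the first with $\lambda_{k_0}<r_{k_0}$. By dominance, $i_0<k_0$. So $\lambda_{k_0}\le\lambda_{i_0}-2$, and $F_t(\lambda)<F_t(\rr)$ for $i_0\le t<k_0$.

Let $k$ be the first index with $\lambda_k\le\lambda_{i_0}-2$, and $i$ the last with $\lambda_i\ge\lambda_k+2$. Then $i_0\le i<k\le k_0$, and
\[
k=i+1\qquad\text{or}\qquad\lambda_i-1=\lambda_{i+1}=\dots=\lambda_{k-1}=\lambda_k+1 .
\]
Obtain $\lambda'$ by subtracting $1$ from $\lambda_i$ and adding $1$ to $\lambda_k$. It is non-increasing and dominates $\rr$. Each step increases $\sum_tF_t$, so $\rr$ is reached after at most $mN$ steps.

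The transfer consists of one move for each $s=i,\dots,k-1$ in turn: a uniformly random element of $X_s\setminus X_{s+1}$ is moved from row $s$ to row $s+1$. Just before this move, row $s$ has a larger sum than row $s+1$, so the move is possible. For the resulting table $Y$, put $a=|Y_s\setminus Y_{s+1}|$ and $b=|Y_{s+1}\setminus Y_s|$. Then $b\le a+1$. The table $Y$ has $b$ preimages, and each leads to $Y$ with probability $1/(a+1)$. This proves (i).

Before the last move, the row sums are a permutation of $\lambda$. Summing over $Y$ for this move therefore gives
\begin{equation}\label{eq:ratio}
e^{-\gamma}=\frac{|\Omega_\lambda|}{|\Omega_{\lambda'}|}=\E\frac b{a+1}=1-\E\xi,\qquad\xi:=\frac{\Delta+1}{\Delta+b+1}.
\end{equation}
Here the expectation is over a uniform table in $\Omega_{\lambda'}$, with $a=a_{k-1,k}$, $b=b_{k-1,k}$ and $\Delta=\lambda'_{k-1}-\lambda'_k\ge0$.

We have $F_{k-1}(\lambda')=F_{k-1}(\lambda)+1\ge1$. By~\eqref{eq:flow}, every table in $\Omega_{\lambda'}$ has $b_{uv}\ge1$ for some $u\le k-1<v$. Two applications of~\eqref{eq:mono} show that $\E b_{uv}\le\E b_{uk}\le\E b_{k-1,k}$. There are at most $m^2/4$ such pairs, so $\E b\ge4/m^2$. Hence $e^{-\gamma}\ge4/(m^2(n+1))\ge N^{-3}$. As $\xi>0$, this proves (ii).

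By Lemma~\ref{lem:overlap}, with probability at least $1-e^{-L}$ the variable $\xi$ is within a factor $O(L)$ of $\xi^*=(\Delta+1)/(\Delta+b^*)$. Since $\xi\le1$ and $\xi^*\ge1/(N+1)\ge e^{-L}$, the mean $\E\xi$ is also within a factor $O(L)$ of $\xi^*$. By~\eqref{eq:ratio}, $\gamma/(1+\gamma)\le\E\xi\le\gamma$. Together with (ii), this proves (iii).

For (iv), keep the rows and the sets $X_s\setminus X_{s+1}$ in balanced search trees. Finding $i$ and $k$ requires only the first $k$ entries of $\lambda$, and each move updates $O(1)$ trees. So the step takes time $\Ot(k)$. Since $1\le\lambda'_k\le N/k$,
\[
\gamma\ge\E\xi\ge\frac1{\lambda'_k+1}\ge\frac k{2N}.
\]
The time is therefore $\Ot(N\gamma)$, which completes the proof of Proposition~\ref{prop:path}.

\section{Conclusions}

Binary contingency tables with arbitrary margins can be sampled almost uniformly in time $\Ot((mn)^{3/2})$. For dense square tables, the saving over the earlier bound has two sources. A factor $n$ comes from choosing pairs of rows according to their distance in the sorted order, which makes the relaxation time nearly linear. Another factor $n$ comes from starting with a uniform table whose row sums are slightly wrong and repairing them.

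The result stops short of the standard of~\cite{BS}, which is exact sampling in linear time, and it leaves two questions. The first is whether the chain of Corollary~\ref{cor:gap} mixes in $\Ot(N+m^2)$ steps from every starting table. This would follow from a logarithmic Sobolev version of Theorem~\ref{thm:gap}. The second is whether an exactly uniform table can be generated within the time bound of Theorem~\ref{thm:main}.

\end{document}
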